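\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),nosep,leftmargin=*}

\title{\Large\bfseries Submodular decompositions: a cut formula for all graphs\\[0.25em]
and the failure of edge-weight monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Geh\'er, Imolay, Lov\'asz, and Schwarcz asked whether the
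optimum in a monotonic sum-decomposition of a graph cut function is
monotone in the edge weights. For $K_5$-free graphs, Wang, Wang, and Yue
expressed this optimum through fractional triangle packings, and deduced
monotonicity and a polynomial-time algorithm. We extend their formula and
their description of the symmetrized optimal components to every graph,
using signed packings of odd cliques. We then answer the monotonicity
question negatively, with the optimal constant. Increasing the weights
always leaves more than half of the optimum, but adding an
$\eps$-fraction of new edges to a suitable triangle-free graph leaves at
most a fraction $1/2+\eps$. Finally, we locate the threshold in terms of
cliques: already on $K_6$-free graphs, monotonicity fails and the optimum
is NP-hard to compute.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set. We call $\varphi:2^V\to\R$ \emph{submodular}
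when $\varphi(S\cap T)+\varphi(S\cup T)\le\varphi(S)+\varphi(T)$ for all
$S,T\subseteq V$. A \emph{monotonic sum-decomposition} writes
$\varphi=u+v$ with both components submodular and zero at $\varnothing$,
with $u$ increasing and $v$ decreasing under inclusion. Given a finite
simple graph $G=(V,E)$ and weights $w\in\R_{\ge0}^E$, let $d_w(S)$ be the
weight of the edges with exactly one end in $S$. Put $W=\sum_ew_e$ and
\[
 N_G(w)=\min\{u(V):d_w=u+v\text{ is a monotonic sum-decomposition}\}.
\]
For unit weights we write $N_G$. Edges of weight zero do not affect this
quantity, so we also write $N(w)$ and set $w_{ij}=0$ on nonedges. A random
cut, the inequality $d_w\le u$, and the decomposition of each edge
separately give
\begin{equation}\label{eq:trivial}
 W/2<\max_{S\subseteq V}d_w(S)\le N(w)\le W\qquad(w\ne0).
\end{equation}

The parameter was introduced by B\'erczi, Geh\'er, Imolay, Lov\'asz, and
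Schwarcz~\cite{BGILS}. They proved that $N_G(w)=W$ for triangle-free
graphs and that $N_G(w)\le W-\nu_w^*(G)$ in general, where $\nu_w^*(G)$ is
the maximum value of a fractional triangle packing with capacities $w$.
They asked whether $w'\le w$ implies $N_G(w')\le N_G(w)$
\cite[Section~8, item~1]{BGILS}. Wang, Wang, and
Yue~\cite[Theorem~1.4]{WWY} showed that the triangle bound is exact for
all weightings precisely when $G$ is $K_5$-free, that is, has no $K_5$
subgraph. On that class they also described the symmetrized optimal
components, proved monotonicity \cite[Corollary~4.2]{WWY}, and obtained a
polynomial-time algorithm. To our knowledge, these questions have
remained open for general graphs.

In this paper, we remove the hypothesis from the formula of~\cite{WWY}
and determine what becomes of monotonicity and efficient computation.
(The results of~\cite{WWY} on bounded variation are not considered here.)
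The formula requires larger cliques, which may carry negative weights.
Let $\U$ be the family of vertex sets of cliques of odd size at least
three, and write $|U|=2k_U+1$. For an edge $e\subseteq U$, put
\[
 \M_{U,e}=\{S\subseteq V:|S\cap(U\setminus e)|\ge k_U\}.
\]
These are the sets containing a majority of $U\setminus e$. Let
$\sigma_{U,e}(S)$ be $1$ for $S\in\M_{U,e}$ and $-1$ otherwise. A
\emph{signed packing} is a vector $p\in\R^{\U}$ such that
\begin{equation}\label{eq:packing}
 \Bigl|\sum_{U\supseteq e}p_U\,\sigma_{U,e}(S)\Bigr|\le w_e
 \qquad(e\in E,\ S\subseteq V).
\end{equation}
Its \emph{value} is $\sum_Uk_U^2p_U$, and $\nu_w^\pm(G)$ denotes the
maximum value. As in~\cite{WWY}, a function $f$ is \emph{admissible} if it
is increasing and submodular, $f(\varnothing)=0$, and
\begin{equation}\label{eq:identity}
 d_w(S)=f(S)+f(V\setminus S)-f(V)\qquad(S\subseteq V).
\end{equation}
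Every decomposition can be symmetrized to an admissible function with the
same value at $V$.

\begin{theorem}\label{thm:formula}
For every finite simple graph $G$ and every $w\in\R_{\ge0}^E$,
\[
 N_G(w)=W-\nu_w^\pm(G).
\]
Moreover, formula~\eqref{eq:fp} below gives a bijection from the maximum
signed packings to the admissible functions $f$ with $f(V)=N_G(w)$.
\end{theorem}

If $G$ is $K_5$-free, then $\U$ consists of triangles. The triangles on an
edge have distinct third vertices, so~\eqref{eq:packing} becomes
$\sum_{T\supseteq e}|p_T|\le w_e$. Maximum signed packings are then
nonnegative, and we recover the formula and the bijection of~\cite{WWY}.
In larger cliques the terms of~\eqref{eq:packing} can cancel. Our second
theorem shows that a negligible number of new edges can then move the
optimum from one end of~\eqref{eq:trivial} to the other.

\begin{theorem}\label{thm:two}
If $0\le w'\le w$ and $w\ne0$, then $N_G(w')<2N_G(w)$. The constant $2$ is
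optimal, even for unweighted graphs. More precisely, for every $\eps>0$
there are simple graphs $G\subset G'$ on the same vertex set such that $G$
is triangle-free and
\[
 |E(G')|\le(1+\eps)|E(G)|,\qquad N_G=|E(G)|>0,\qquad
 N_{G'}\le\bigl(\tfrac12+\eps\bigr)|E(G)|.
\]
\end{theorem}

Thus the monotonicity question has a negative answer. Every triangle of
$G'$ uses a new edge, so the triangle bound for $G'$ is at least $|E(G)|$.
Hence that bound can also be wrong by a factor tending to $2$, the worst
that~\eqref{eq:trivial} permits. The graphs $G'$ contain large cliques,
which leaves open whether some class beyond the $K_5$-free graphs is well
behaved. In terms of clique number, there is none.

\begin{theorem}\label{thm:six}
\begin{enumerate}
\item There are a $K_6$-free graph $G$ and weightings $0\le w'\le w$ with
$N_G(w')>N_G(w)$.
\item Computing $N_G(w)$ is NP-hard for $K_6$-free graphs, even when the
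weights are polynomially bounded integers.
\end{enumerate}
\end{theorem}

Together with~\cite{WWY}, this shows that monotonicity holds on all
$K_r$-free graphs exactly when $r\le5$. Unless $\mathrm P=\mathrm{NP}$,
the same is true of polynomial-time computability. In particular, the
exponentially large program in Theorem~\ref{thm:formula} cannot be
replaced by an efficiently computable formula.

The rest of the paper is organized as follows.
Section~\ref{sec:prelim} records the known tools.
Section~\ref{sec:formula} proves the formula and derives its dual.
Section~\ref{sec:two} proves Theorem~\ref{thm:two} by constructing a
smooth odd function on a pseudorandom graph. Section~\ref{sec:six} obtains
both parts of Theorem~\ref{thm:six} from one construction based on
fractional colorings.

\section{Preliminaries}\label{sec:prelim}

For distinct $i,j$ and $S\subseteq V\setminus\{i,j\}$, let
\[
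 \Delta_{ij}\varphi(S)=\varphi(S\cup\{i,j\})-\varphi(S\cup\{i\})
 -\varphi(S\cup\{j\})+\varphi(S).
\]
Recall that $\varphi$ is submodular exactly when all these differences
are nonpositive. By diminishing returns, a submodular $\varphi$ is
increasing exactly when $\varphi(V)\ge\varphi(V\setminus\{i\})$ for all
$i$. Also $\Delta_{ij}d_w=-2w_{ij}$. Adding or scaling decompositions
shows that $N$ is subadditive and positively homogeneous. A decomposition
on a subset $V_0$ extends to $V$ through $S\mapsto S\cap V_0$.

\begin{lemma}[{\cite[Lemma~2.6]{WWY}}]\label{lem:sym}
$N(w)$ is the minimum of $f(V)$ over admissible functions $f$.
\end{lemma}

\begin{proof}
If $d_w=u+v$ is a decomposition, then
$f(S)=\frac12(u(S)+v(V\setminus S)-v(V))$ is admissible and $f(V)=u(V)$.
If $f$ is admissible, take $u=f$ and $v(S)=f(V\setminus S)-f(V)$.
\end{proof}

We identify $S$ with the vector $x\in\{-1,1\}^V$ that equals $1$ exactly
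on $S$. Each $\phi:2^V\to\R$ has a unique expansion
$\sum_Ra_R\prod_{i\in R}x_i$, and
\begin{equation}\label{eq:fourier}
 \Delta_{ij}\phi=4\sum_{R\supseteq\{i,j\}}a_R
 \prod_{l\in R\setminus\{i,j\}}x_l.
\end{equation}
Call $\phi$ \emph{odd} if $\phi(V\setminus S)=-\phi(S)$ for all $S$.
Equivalently, $a_R=0$ whenever $|R|$ is even.

\begin{lemma}\label{lem:odd}
If $\phi$ is odd and $|\Delta_{ij}\phi|\le w_{ij}$ for all $i\ne j$, then
\[
 N(w)\le W+2\phi(V)-\sum_{i\in V}
 \bigl(\phi(V)-\phi(V\setminus\{i\})\bigr).
\]
\end{lemma}

\begin{proof}
The function $f_0=d_w/2+\phi+\phi(V)$ is submodular, vanishes at
$\varnothing$, and satisfies~\eqref{eq:identity}. Put
\[
 m_i=f_0(V)-f_0(V\setminus\{i\})
 =\phi(V)-\phi(V\setminus\{i\})-d_w(\{i\})/2.
\]
Then $f(S)=f_0(S)-\sum_{i\in S}m_i$ retains these three properties and
satisfies $f(V)=f(V\setminus\{i\})$ for all $i$. Hence $f$ is admissible,
and $f(V)$ is the stated bound.
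\end{proof}

Finally, we need some facts about the fractional chromatic number
$\chi_f$. In the categorical product $F\times F'$, two pairs are adjacent
when they are adjacent in both coordinates.

\begin{lemma}\label{lem:fractional}
Let $F,F'$ be finite graphs with nonempty vertex sets, and let $r>0$.
\begin{enumerate}
\item $\chi_f(F)\le1/r$ if and only if some random independent set
contains each vertex with probability at least $r$, or equivalently
exactly $r$. Some probability distribution on $V(F)$ gives every
independent set mass at most $1/\chi_f(F)$ \textup{\cite[Chapter~3]{SU}}.
\item Triangle-free graphs can have arbitrarily large fractional
chromatic number \textup{\cite{Erdos}}.
\item $\chi_f(F\times F')=\min\{\chi_f(F),\chi_f(F')\}$
\textup{\cite{Zhu}}.
\end{enumerate}
\end{lemma}

\section{Signed packings of odd cliques}\label{sec:formula}

For $U\in\U$, write $k=k_U$ and $t=|S\cap U|$, and define
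\[
 d_U(S)=t(2k+1-t),\qquad
 f_U(S)=\begin{cases}d_U(S),&t\le k,\\ k(k+1),&t\ge k.\end{cases}
\]
Thus $f_U$ is the cut function of the clique, held constant after its
maximum. For an edge $e$, let $C_e(S)=\ind_{\{S\cap e\ne\varnothing\}}$.
Given any $p\in\R^\U$, put
\begin{equation}\label{eq:fp}
 f_p=\sum_{e\in E}\Bigl(w_e-\sum_{U\supseteq e}p_U\Bigr)C_e
     +\sum_{U\in\U}p_Uf_U.
\end{equation}
For nonnegative $p$, this is the packing construction
of~\cite[Lemma~7.6 and Theorem~7.7]{BGILS}. The proof below uses the
clique support observation of~\cite[Lemma~7.2]{BGILS} and the comparison
of coefficients from~\cite{WWY}. The additional point is that the odd
parts of the $f_U$ form a basis.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We have $d_U(S)=f_U(S)+f_U(V\setminus S)-f_U(V)$, and $C_e$ satisfies the
same identity for the cut function of $e$. Hence $f_p$
satisfies~\eqref{eq:identity} for every $p$. It also satisfies
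$f_p(\varnothing)=0$ and $f_p(V)=f_p(V\setminus\{i\})$ for all $i$. Since
$\binom{2k+1}2-k(k+1)=k^2$,
\[
 f_p(V)=W-\sum_Uk_U^2p_U.
\]
For $e\subseteq U$, the difference $\Delta_ef_U(S)$ is $-2$ when
$|S\cap U|<k_U$ and is $0$ otherwise. Thus
$\Delta_ef_U=\sigma_{U,e}-1$, and
\[
 \Delta_ef_p=-w_e+\sum_{U\supseteq e}p_U\sigma_{U,e}\qquad(e\in E).
\]
Second differences on nonedges vanish. Complementing $S$ reverses all the
signs $\sigma_{U,e}(S)$. Therefore $f_p$ is submodular if and only if $p$
is a signed packing, and in that case $f_p$ is admissible.

Now let $f$ be any admissible function. By~\eqref{eq:identity}, the
function $\phi=f-d_w/2-f(V)/2$ is odd. If $ij$ is a nonedge, then the same
identity gives
\[
 \Delta_{ij}f(S)+\Delta_{ij}f\bigl(V\setminus(S\cup\{i,j\})\bigr)=0.
\]
Both terms are nonpositive, so both vanish, and $\Delta_{ij}\phi=0$.
By~\eqref{eq:fourier}, the expansion of $\phi$ involves only singletons
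and members of $\U$.

The function $\phi_U=f_U-d_U/2-f_U(V)/2$ is odd and depends only on the
coordinates in $U$. It satisfies $\Delta_e\phi_U=\sigma_{U,e}$ for
$e\subseteq U$. By~\eqref{eq:fourier}, its coefficient at $U$ is a nonzero
multiple of
\[
 \sum_{t\ge k}(-1)^t\binom{2k-1}t=(-1)^k\binom{2k-2}{k-1}\ne0.
\]
Subsets of cliques are cliques. Eliminating coefficients in decreasing
order of size therefore gives a unique $p\in\R^\U$ for which
$\phi-\sum_Up_U\phi_U$ is linear in $x$. Equivalently, $p$ is the unique
vector for which $f$ and $f_p$ have the same second differences. It
follows that $p$ is a signed packing and that
$f(S)=f_p(S)+\sum_{i\in S}s_i$, where
$s_i=f(V)-f(V\setminus\{i\})\ge0$. Consequently,
\[
 f(V)=W-\sum_Uk_U^2p_U+\sum_{i\in V}s_i.
\]
By Lemma~\ref{lem:sym}, this proves the formula. It also shows that $f$
is optimal exactly when $s=0$ and $p$ is maximum.
\end{proof}

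We next state the dual program. A \emph{cover} is a family
$(\mu_e)_{e\in E}$ of nonnegative measures on $2^V$, with total masses
$\lambda_e$, such that
\begin{equation}\label{eq:cover}
 2\sum_{e\subseteq U}\mu_e(\M_{U,e})=\lambda(U)-k_U^2
 \qquad(U\in\U),
\end{equation}
where $\lambda(U)=\sum_{e\subseteq U}\lambda_e$. We set $k_U=0$ when $U$
is an edge. Then $\lambda(U)\ge k_U^2$ for all edges and all members of
$\U$. The cover is \emph{tight} on $U$ if equality holds. For $U\in\U$,
tightness forces every term on the left of~\eqref{eq:cover} to vanish.

\begin{proposition}\label{prop:dual}
We have $N_G(w)=W-\min\sum_ew_e\lambda_e$, where the minimum is over all
covers. In particular, let $\Fam\subseteq E\cup\U$, let $w_e$ be the
number of members of $\Fam$ containing $e$, and put
$\Theta=\sum_{U\in\Fam}k_U^2$. Then $N_G(w)\le W-\Theta$, with equality if
and only if some cover is tight on every member of $\Fam$. In that case,
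all optimal covers are tight on $\Fam$.
\end{proposition}

\begin{proof}
By complementation, \eqref{eq:packing} is equivalent to the system
$-\sum_{U\supseteq e}p_U\sigma_{U,e}(S)\le w_e$. Give these inequalities
multipliers $\mu_e(\{S\})\ge0$. The dual equation for the free variable
$p_U$ is~\eqref{eq:cover}, so linear programming duality proves the first
assertion. The others follow from
$\sum_ew_e\lambda_e=\sum_{U\in\Fam}\lambda(U)$.
\end{proof}

\section{The optimal failure of monotonicity}\label{sec:two}

We begin with triangle-free graphs whose degree is much larger than
$n^{2/3}$ and whose codegrees barely exceed the random value. Here the
\emph{codegree} of two distinct vertices is their number of common
neighbors. The construction takes the Cayley graph of an elliptic quadric
and bipartitions its lines at random. It is modeled on the triangle-free
pseudorandom graphs of Alon~\cite{Alon}, Kopparty~\cite{Kopparty}, and
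especially Conlon~\cite{Conlon}.

\begin{lemma}\label{lem:graph}
As $q\to\infty$ through powers of two, there are triangle-free
$D$-regular graphs on $n$ vertices with $n=q^4$, $D=q^3/2$, and all
codegrees at most $(1+o(1))D^2/n$.
\end{lemma}

\begin{proof}
On $V=\F_q\times\F_{q^2}\times\F_q$, consider the $\F_q$-quadratic form
$Q(a,\zeta,c)=ac+\zeta^{q+1}$. It vanishes on the $q^2$ lines
$L_\zeta=\F_q\cdot(1,\zeta,\zeta^{q+1})$, which pairwise meet only in $0$.
If $s\in L_\zeta$ and $s'\in L_{\zeta'}$ have first coordinates $t,t'$,
then expansion gives
\begin{equation}\label{eq:quadric}
 Q(s+s')=tt'(\zeta+\zeta')^{q+1}.
\end{equation}
Independently for each $\zeta$, choose a uniformly random nonzero
$\F_2$-linear functional on $L_\zeta$. Let $\Sigma$ consist of the vectors
at which the functional of their line equals $1$. Join two vertices when
their sum is in $\Sigma$. The degree is $|\Sigma|=q^3/2$.

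Suppose that $s,s',s+s'\in\Sigma$. By~\eqref{eq:quadric}, $s$ and $s'$ lie
on one line. The functional of that line vanishes at $s+s'$, a
contradiction. Thus the graph is triangle-free.

The codegree of two vertices with sum $v\ne0$ is the number of ordered
representations $v=s+s'$ with $s,s'\in\Sigma$. If $Q(v)=0$,
then~\eqref{eq:quadric} confines $s,s'$ to a line containing $v$, giving
at most $q/2$ representations. Suppose that $Q(v)\ne0$. On each $L_\zeta$,
the map $s\mapsto Q(v+s)$ is $\F_q$-affine and nonzero at $0$, so it has
at most one root. Hence the unordered representations of $v$ by vectors
of $\bigcup_\zeta L_\zeta$ use disjoint pairs of lines. There are at most
$q^2/2$ of them, and they lie in $\Sigma$ independently, each with
probability $(q/(2q-2))^2$. By Hoeffding's inequality, the number lying in
$\Sigma$ exceeds its mean by $q^{3/2}$ with probability at most $e^{-4q}$.
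A union bound over $v$ now bounds all codegrees by
$(1+o(1))q^2/4=(1+o(1))D^2/n$.
\end{proof}

In such a graph, almost every neighborhood estimates the mean of a
bounded vector accurately. The proof is the usual codegree argument of
Thomason~\cite{Thomason}.

\begin{lemma}\label{lem:sample}
Let $\delta>0$, and let $G$ be $D$-regular on $n$ vertices with $D\ge1$
and codegrees at most $(1+\delta^2/2)D^2/n$. For every $x\in[-1,1]^V$, at
most $4n/(\delta^2D)$ vertices $i$ satisfy
\[
 \Bigl|\frac1D\sum_{j\sim i}x_j-\frac1n\sum_{j\in V}x_j\Bigr|\ge\delta.
\]
\end{lemma}

\begin{proof}
Let $r_i$ be the indicator vector of the neighborhood of $i$ minus
$(D/n)\ind$. Then $\|r_i\|_2^2\le D$, and
$\langle r_i,r_j\rangle\le\delta^2D^2/(2n)$ for $i\ne j$. Suppose that
$b>0$ vertices satisfy $\langle r_i,x\rangle\ge\delta D$. Summing their
vectors and applying Cauchy--Schwarz gives
\[
 (\delta Db)^2\le n\bigl(bD+b^2\delta^2D^2/(2n)\bigr).
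\]
Hence $b\le2n/(\delta^2D)$. Apply the same argument to $-x$.
\end{proof}

The next proposition is the main step. It shows that a small uniform
weight on the nonedges brings the optimum down to about half the number
of edges.

\begin{proposition}\label{prop:smooth}
For every $0<\eps\le1/4$ there are $\eta,\Lambda>0$ with the following
property. Let $G=(V,E)$ be $D$-regular on $n$ vertices, with
$D^3\ge\Lambda n^2$ and codegrees at most $(1+\eta)D^2/n$. Give weight $1$
to each edge and weight $4\eps D/n$ to every other pair. The resulting
weighting $w$ of the complete graph satisfies
\[
 W\le(1+4\eps)|E|,\qquad N(w)\le\bigl(\tfrac12+9\eps\bigr)|E|.
\]
\end{proposition}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and put $\theta=D/n$. The added
weight is at most $4\eps\theta\binom n2\le4\eps|E|$. We will construct a
smooth odd function $\psi$ on $[-1,1]^V$, bound its mixed derivatives, and
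apply Lemma~\ref{lem:odd}. Note that $n\ge D\ge\Lambda$.

We first fix some functions of few variables. Put
$h(t)=\sqrt{t^2+\eps^2}$ and $g(t)=\int_0^th$. Then $h$ is even,
$|h'|\le1$, and
\begin{equation}\label{eq:gain}
 h(1)-g(1)\ge\tfrac12-\eps.
\end{equation}
Choose a smooth even function $\beta$ that is $0$ on $[-1,1]$ and $1$
outside $(-2,2)$. For $|a|\le1$, $|z|\le2$, and a small $\delta>0$, define
\[
 R^0(a,z)=h(a+z)-h(a)-h'(a)z,\qquad R(a,z)=\beta(z/\delta)R^0(a,z).
\]
Subscripts $a,z$ will denote partial derivatives. We have
\[
 h'(a)+R^0_z=h'(a+z),\qquad h''(a)z+R^0_a-R^0_z=0.
\]
The difference $R-R^0$ vanishes for $|z|\ge2\delta$. For $|z|\le2\delta$,
Taylor's theorem gives $R^0,R^0_a=O(\delta^2)$ and $R^0_z=O(\delta)$, with
constants depending only on $\eps$. Both first derivatives of $R-R^0$ are
therefore $O(\delta)$. Fix $\delta=\delta(\eps)$ so small that, throughout
the domain,
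\begin{equation}\label{eq:delta}
 |h'(a)+R_z|\le1+\eps,\qquad |h''(a)z+R_a-R_z|\le\eps,\qquad
 \delta|h'''(a)|\le\eps.
\end{equation}
Choose a smooth odd function $\kappa$ with $|\kappa|\le1+2\eps$ and
$\kappa(t)=t$ for $|t|\le1+\eps$. Put
\[
 s(a,z,z')=h'(a)+R_z(a,z)+R_z(a,z'),\qquad \tau=\kappa(s)-s.
\]
Then $\tau$ is symmetric in $z,z'$. By the first inequality
in~\eqref{eq:delta}, it vanishes whenever $|z|\le\delta$ or
$|z'|\le\delta$. Set $\eta=\delta^2/2$. From now on, implicit constants
depend only on $\eps$.

For $x\in[-1,1]^V$, write
\[
 a=\frac1n\sum_ix_i,\qquad \xi_i=x_i-a,\qquad
 z_i=\frac1D\sum_{j\sim i}\xi_j,\qquad P=\sum_{ij\in E}\xi_i\xi_j,
\]
and define
\begin{equation}\label{eq:psi}
 \psi(x)=nDg(a)+h'(a)P+D\sum_{i\in V}\xi_iR(a,z_i)
 +\sum_{ij\in E}\xi_i\xi_j\,\tau(a,z_i,z_j).
\end{equation}
When all arguments change sign, $R$ is unchanged and $g,h',\tau$ change
sign. Hence $\psi$ is odd. The first term in~\eqref{eq:psi} plays the role
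of $\phi_U$ for a complete graph of weight $\theta$, and the second moves
its mixed derivatives onto the edges of $G$. The last two terms correct
the errors at the few vertices where $z_i$ is large.

Fix $x$, and call $i$ \emph{exceptional} if $|z_i|\ge\delta$. By
Lemma~\ref{lem:sample}, the number $b$ of exceptional vertices satisfies
\begin{equation}\label{eq:few}
 \frac bD\le\frac{4n}{\delta^2D^2}\le\frac{4\theta}{\delta^2\Lambda}.
\end{equation}
In particular, $b\le D$ if $\Lambda$ is large. The functions
$a,\xi_i,z_i$ are linear, with
\[
 \partial_ka=\frac1n,\qquad
 \partial_k\xi_i=\ind_{\{i=k\}}-\frac1n,\qquad
 \partial_kz_i=\frac{A_{ik}}D-\frac1n.
\]
Thus, as functions of $x$, both $R(a,z_i)$ and $\tau(a,z_i,z_j)$ have
first derivatives $O(1/D)$ and second derivatives $O(1/D^2)$.

Let $k\ne l$. Regularity gives
$P=\frac12x^\top(A-\theta\ind\ind^\top)x$, so $\partial_kP=Dz_k$ and
$\partial_k\partial_lP=A_{kl}-\theta$. The first two terms
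of~\eqref{eq:psi} therefore contribute
\[
 A_{kl}h'(a)+\theta h''(a)(z_k+z_l)+h'''(a)P/n^2
\]
to $\partial_k\partial_l\psi$. Since
$|P|=\frac D2|\sum_i\xi_iz_i|\le D(\delta n+2b)$, the last summand has
absolute value at most $\eps\theta+O(b/D)$.

In the third term of~\eqref{eq:psi}, only exceptional vertices
contribute, since the other summands vanish near $x$. An exceptional
$i\notin\{k,l\}$ contributes $O(1/D)$. If $k$ is exceptional, it
contributes $D\,\partial_l[R(a,z_k)]+O(1/D)$, and similarly for $l$. The
total is
\[
 \sum_{i\in\{k,l\}}\bigl(A_{kl}R_z(a,z_i)
 +\theta(R_a-R_z)(a,z_i)\bigr)+O(b/D).
\]
In the fourth term, only edges with two exceptional ends contribute. If
$kl$ is such an edge, it contributes $\tau(a,z_k,z_l)+O(1/D)$. At most
$2b$ other such edges meet $\{k,l\}$, and each contributes $O(1/D)$. At
most $b^2$ remain, and each contributes $O(1/D^2)$. The total is
$A_{kl}\tau(a,z_k,z_l)+O(b/D)$.

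Add these contributions. The coefficients of $A_{kl}$ sum to
$\kappa(s(a,z_k,z_l))$. The terms with an explicit factor $\theta$ are
bounded by the second inequality in~\eqref{eq:delta}.
Using~\eqref{eq:few} with $\Lambda$ large, we obtain
\[
 |\partial_k\partial_l\psi|
 \le(1+2\eps)A_{kl}+3\eps\theta+O(b/D)
 \le(1+2\eps)A_{kl}+4\eps\theta\le(1+6\eps)w_{kl}.
\]
Let $\phi$ be the restriction of $\psi/(4(1+6\eps))$ to $\{-1,1\}^V$.
Integrating over a square of area four gives
$|\Delta_{kl}\phi|\le w_{kl}$.

It remains to evaluate the bound in Lemma~\ref{lem:odd}. We have
$\psi(\ind)=nDg(1)$. At the point $x^{(i)}$ obtained from $\ind$ by
changing coordinate $i$ to $-1$, we have $a=1-2/n$, $P=-2\theta$, and
$|z_j|\le2/D<\delta$ for all $j$. The last two terms of~\eqref{eq:psi}
vanish there, so
\[
 \psi(\ind)-\psi(x^{(i)})\ge nD\int_{1-2/n}^1h-2\theta
 \ge2Dh(1)-6\theta.
\]
Since $|E|=nD/2$, Lemma~\ref{lem:odd} and~\eqref{eq:gain} yield
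\[
 N(w)\le W-\frac{(\frac12-\eps)|E|}{1+6\eps}+\frac{3D}2
 \le\Bigl(\frac12+8\eps+\frac3n\Bigr)|E|.
\]
Taking $\Lambda\ge3/\eps$ completes the proof.
\end{proof}

This already gives weighted counterexamples. A random blow-up removes the
weights.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $0\le w'\le w\ne0$, then~\eqref{eq:trivial} gives
$N(w')\le\sum_ew'_e\le W<2N(w)$.

For sharpness, assume that $\eps\le1$. The graphs in
Lemma~\ref{lem:graph} satisfy $D^3/n^2=q/8\to\infty$. Apply
Proposition~\ref{prop:smooth} to one of them, with $\eps/10$ in place of
$\eps$. We obtain a triangle-free graph $G_0=([n],E_0)$ and weights
$0<w_{ij}\le1$ on all pairs, equal to $1$ on $E_0$, such that
\[
 W<(1+\eps)|E_0|,\qquad N(w)<\bigl(\tfrac12+\eps\bigr)|E_0|.
\]
Take disjoint sets $V_1,\dots,V_n$ of size $t$, and let $t\to\infty$. Form
$G'$ by joining each pair from $V_i\times V_j$, $i<j$, independently with
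probability $w_{ij}$. Let $G\subset G'$ consist of the pairs with
$ij\in E_0$. Then $G$ is triangle-free, so $N_G=|E(G)|=t^2|E_0|$ by
Theorem~\ref{thm:formula}.

Put $\pi=\prod_{i<j}w_{ij}$, and call a clique \emph{transversal} if it
meets every class. With probability tending to one, for all $i<j$ there
are $(1+o(1))w_{ij}t^2$ edges between $V_i$ and $V_j$, and each lies in
$(1+o(1))t^{n-2}\pi/w_{ij}$ transversal cliques. For the second assertion,
condition on the edge and expose the $(n-2)t$ vertices of the other
classes one at a time. Each affects the count by at most $t^{n-3}$. The
bounded differences inequality makes a fixed relative error exponentially
unlikely in $t$, which permits a union bound over the edges.

Fix such an outcome. It has $(1+o(1))t^2W$ edges and $(1+o(1))t^n\pi$
transversal cliques. On each transversal clique place a copy of $w$
multiplied by $(1-o(1))/(t^{n-2}\pi)$, choosing the factor so that every
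edge receives total weight between $1-o(1)$ and $1$. The unused weight is
$o(t^2)$. Subadditivity and~\eqref{eq:trivial} give
$N_{G'}\le t^2N(w)+o(t^2)$. Both required inequalities follow for large
$t$.
\end{proof}

\section{Decompositions on $K_6$-free graphs}\label{sec:six}

We now construct graphs whose tight covers encode fractional colorings.
Let $B$ be a connected triangle-free graph on $\{0,\dots,b-1\}$ with
$\chi=\chi_f(B)>4$, and put
\[
 \rho=\frac12-\frac2\chi.
\]
Let $H$ be a triangle-free graph on $\{1,\dots,h\}$, and let $H_0$ be a
spanning subgraph. The edges of $H_0$ are \emph{firm}, and the other edges
of $H$ are \emph{loose}.

Put $m=bh$, and let $X,Y$ be disjoint copies of $V(B)\times\mathbb Z_m$.
In either copy, the \emph{lines of slope} $j\in V(H)$ are the sets
$\{(t,c+jt):t\in V(B)\}$, where $c\in\mathbb Z_m$. Lines of one slope
partition the copy. Lines of different slopes share at most one point,
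because $0<|(j-j')(t-t')|<m$ for $j\ne j'$ and $t\ne t'$. Let $Z$ have one
vertex for each slope $j$ and each pair of lines of slope $j$, one in $X$
and one in $Y$. For $x\in X$ and $y\in Y$, let $z_j(x,y)$ be the vertex of
slope $j$ whose lines contain $x$ and $y$. Define $G$ as follows.
\begin{enumerate}
\item The \emph{inner edges} join two points of $X$, or two points of $Y$,
whose first coordinates are adjacent in $B$. They also join $z_j(x,y)$ to
$z_{j'}(x,y)$ for all $x,y$ and all $jj'\in E(H)$.
\item The \emph{cross edges} join every point of $X$ to every point of
$Y$, and each vertex of $Z$ to the points of its two lines.
\item For all $x,y$ and all $jj'\in E(H)$ with $j<j'$, put $z=z_j(x,y)$
and $z'=z_{j'}(x,y)$. Add a new vertex $v$ adjacent to exactly $x,y,z,z'$.
The clique $\{x,y,z,z',v\}$ is a \emph{cell}, firm or loose according to
$jj'$. In a loose cell, the edge $vz$ is called \emph{free}.
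\end{enumerate}

Every line induces a copy of $B$, and each of $X,Y,Z$ induces a
triangle-free graph. Two adjacent vertices of $Z$ have exactly one common
neighbor in $X$ and one in $Y$. A clique containing two vertices of $Z$,
or an added vertex $v$, therefore lies in a cell. It follows that $G$ is
$K_6$-free. Its copies of $K_5$ are the cells and the cliques
$\{x,x',y,y',z\}$ with two vertices in $X$, two in $Y$, and one in $Z$.

Let $\Fam$ consist of all inner edges, all triangles with one inner edge
and two cross edges, all firm cells, and the triangles $vxy$, $vxz'$,
$vyz'$ of each loose cell. Define $w$ and $\Theta$ from $\Fam$ as in
Proposition~\ref{prop:dual}. Free edges have weight zero.

\begin{lemma}\label{lem:construct}
If $\chi_f(H_0)\le1/\rho$, then $N_G(w)=W-\Theta$.
\end{lemma}

\begin{proof}
Deleting the free edges changes neither side. It therefore suffices to
find a cover of the remaining graph that is tight on $\Fam$. By
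Lemma~\ref{lem:fractional}(i), choose random independent sets $I$ of $H_0$
and $I_B$ of $B$ that contain each vertex with probability exactly $\rho$
and $1/\chi$, respectively.

Inner edges receive the zero measure. Let $\mu_{xy}$ be one half of the
law of $\{z_j(x,y):j\in I\}$. Let $\mu_{xz}$ be one half of the law of the
set of points of $Y$ with first coordinate in $I_B$, and define $\mu_{yz}$
in the same way using $X$. Writing $\delta_S$ for a point mass, put
\[
 \begin{array}{ll}
 \mu_{vx}=0,\quad \mu_{vy}=\frac12\delta_\varnothing,\quad
 \mu_{vz}=\mu_{vz'}=\frac14(\delta_\varnothing+\delta_{\{y\}})
 &\text{in a firm cell},\\[4pt]
 \mu_{vx}=\mu_{vy}=\mu_{vz'}=\frac14\delta_\varnothing
 &\text{in a loose cell}.
 \end{array}
\]

We check~\eqref{eq:cover}. For a triangle $xyz$ it reads
$\rho+2/\chi=3/2-1$, which holds. For the triangles $vyz$ and $vyz'$ of a
firm cell it reads $2\cdot\frac14=3/2-1$. Every other triangle has
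$\lambda(U)=1$, and none of its edge measures charges a set containing
the opposite vertex.

Each remaining $K_5$ has $\lambda(U)=4$. Each of its edge measures is
supported on sets containing at most one vertex of that $K_5$. For cross
edges, this follows from the independence of $I_B$ in $B$ and of $I$ in
$H_0$. Both sides of~\eqref{eq:cover} therefore vanish. Thus we have a
cover, and the masses just computed show that it is tight on $\Fam$.
\end{proof}

For the converse, use Lemma~\ref{lem:fractional}(i) to fix a distribution
$\omega$ on $V(B)$ under which independent sets have mass at most
$1/\chi$. In what follows, $x\in X$ and $y\in Y$ are independent random
points, each distributed as the product of $\omega$ and the uniform
distribution on $\mathbb Z_m$.

\begin{lemma}\label{lem:extract}
Suppose that a cover of $G$ is tight on $\Fam$. Then there is a random
independent set $I$ of $H_0$ with $\Prob(j\in I)\ge\rho$ for every $j$.
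Moreover, for each loose edge $jj'$,
\[
 \Prob(j,j'\in I)\le\Ex\lambda_{vz}-\tfrac34,
\]
where $vz$ is the free edge of the cell determined by $x,y$ and $jj'$.
\end{lemma}

\begin{proof}
Inner edges have mass zero. If all points of a line are joined to a
vertex $u$ by cross edges, then tightness gives
$\lambda_{ru}+\lambda_{r'u}=1$ for every edge $rr'$ in that line. The line
is connected and nonbipartite, so all these masses equal $1/2$. Every
cross edge arises in this way and hence has mass $1/2$.

It follows that every clique $\{x,x',y,y',z\}$ is tight. Fix a cross edge
$xz$, and choose a neighbor $x'$ of $x$ on the $X$-line of $z$. Every edge
$yy'$ on the $Y$-line of $z$ completes such a clique.
By~\eqref{eq:cover}, each set charged by $\mu_{xz}$ meets the $Y$-line of
$z$ in an independent set. The symmetric statement holds for $\mu_{yz}$.

Now take $x,y$ at random, fix $j$, and put $z=z_j(x,y)$. Conditionally on
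$z$, the points $x,y$ are independent and have distribution $\omega$ on
their lines. Therefore
\[
 \Ex\,\mu_{xz}\{S:y\in S\}\le\frac1{2\chi},\qquad
 \Ex\,\mu_{yz}\{S:x\in S\}\le\frac1{2\chi}.
\]
Equation~\eqref{eq:cover} for the triangle $xyz$ then gives
$\Ex\,2\mu_{xy}\{S:z\in S\}\ge\frac12-\frac2\chi=\rho$.

Given $x,y$, sample $S$ from the probability measure $2\mu_{xy}$, and let
$I=\{j:z_j(x,y)\in S\}$. We have just shown that $\Prob(j\in I)\ge\rho$.
For a cell $U=\{x,y,z,z',v\}$, equation~\eqref{eq:cover} implies
\[
 2\mu_{xy}\{S:z,z'\in S\}\le\lambda(U)-4.
\]
The right-hand side is zero for a firm cell, so $I$ is independent in
$H_0$. In a loose cell, the three tight triangles on $v$ give
$\lambda_{vx}=\lambda_{vy}=\lambda_{vz'}=1/4$. Hence
$\lambda(U)-4=\frac52+\frac34+\lambda_{vz}-4=\lambda_{vz}-\frac34$, and
averaging proves the last assertion.
\end{proof}

A single loose edge now forces the free edges to have average mass
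greater than one, which is incompatible with monotonicity.

\begin{proof}[Proof of Theorem~\ref{thm:six}(i)]
By Lemma~\ref{lem:fractional}(ii), choose $B$ with $\chi>40$. Let $H$ be
the cycle $1,2,3,4,5$, with $\{1,5\}$ as its only loose edge. Then $H_0$
is a path and $\chi_f(H_0)=2<1/\rho$. By Lemma~\ref{lem:construct} and
Proposition~\ref{prop:dual}, every optimal cover of $G$ for $w$ is tight
on $\Fam$.

Apply Lemma~\ref{lem:extract} to such a cover. The only independent set of
$H_0$ with more than two vertices is $\{1,3,5\}$. Hence
\[
 5\rho\le\Ex|I|\le2+\Prob(1,5\in I)\le\tfrac54+\Ex\lambda_{vz},
\]
and so $\Ex\lambda_{vz}\ge5/4-10/\chi>1$.

Let $w^\circ$ assign to each free edge the probability of its pair
$(x,y)$, and zero to all other edges. Its total weight is one. The covers
form a polyhedron in a nonnegative orthant, so the minimum in
Proposition~\ref{prop:dual} is attained at one of finitely many vertices.
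Some vertex is thus optimal for $w+tw^\circ$ along a sequence
$t\downarrow0$, and by continuity it is optimal for $w$. For these values
of $t$,
\[
 N_G(w+tw^\circ)=N_G(w)+t(1-\Ex\lambda_{vz})<N_G(w).\qedhere
\]
\end{proof}

When all edges are firm, the same construction yields the hardness
result.

\begin{proof}[Proof of Theorem~\ref{thm:six}(ii)]
Fix a triangle-free graph $B_0$ with $\chi_f(B_0)\ge12$. The product
$K_{12}\times B_0$ is triangle-free, and its fractional chromatic number
is $12$ by Lemma~\ref{lem:fractional}(iii). Let $B$ be a component
attaining this value. Then $\rho=1/3$.

We reduce from $3$-colorability, which is NP-complete~\cite{GJS}. Given a
graph $F$, let $F'$ be its Cartesian product with $K_3$. Its vertex set is
$V(F)\times\mathbb Z_3$, with a triangle over each vertex of $F$ and a
copy of $F$ over each element of $\mathbb Z_3$. A $3$-coloring $c$ of $F$
gives the $3$-coloring $(u,i)\mapsto c(u)+i$ of $F'$. Conversely, if
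$\chi_f(F')\le3$, then $F'$ has an independent set of size $|V(F)|$. This
set has one vertex over each vertex of $F$ and defines a $3$-coloring.
Thus $F$ is $3$-colorable exactly when $\chi_f(F')\le3$.

Take $H=H_0=F'\times B_0$. This graph is triangle-free, and
Lemma~\ref{lem:fractional}(iii) shows that $\chi_f(H)\le3$ exactly when
$\chi_f(F')\le3$. Construct $G,w,\Theta$ as above. If $F$ is
$3$-colorable, then $N_G(w)=W-\Theta$ by Lemma~\ref{lem:construct}.
Otherwise, Lemmas~\ref{lem:extract} and~\ref{lem:fractional}(i) exclude a
cover tight on $\Fam$, and Proposition~\ref{prop:dual} gives
$N_G(w)<W-\Theta$. Since $B$ and $B_0$ are fixed, $G$ and $\Fam$ can be
constructed in polynomial time. The weights are integers bounded by
$|\Fam|$, which completes the reduction.
\end{proof}

\end{document}
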